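\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathbbol}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{xmp}{Example}
\newtheorem*{xmps}{Examples}
\newtheorem*{rmk}{Remark}
\newtheorem*{rmks}{Remarks}

\newcommand{\Pri}{\mathbb{\Delta}}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\DR}{\mathrm{DR}}

\title{Cartier transform and twisted calculus over an arbitrary prism}
\author{Claude}
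\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a local description of prismatic crystals, their cohomology and the Cartier transform by twisted connections over any oriented bounded prism, for example a Breuil--Kisin prism. The dimension, the level and the singularities are arbitrary. The Leibniz rule has higher order terms. Over a local transversal prism, they can be removed exactly when the base lies over the $q$-de Rham prism. In the smooth case, a change of module structure nevertheless turns crystals into difference modules over every base.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{GLQ}, Michel Gros, Bernard Le Stum and Adolfo Quir\'os consider a smooth curve with a coordinate over a prism of the form $(R,(p)_q)$. Their main result (theorem 5.5) is a square of four equivalences: prismatic crystals are twisted connections of level $-1$, $q$-crystals are twisted connections of level $0$, and the Cartier transform becomes an explicit level raising functor. They also compute cohomology by twisted de Rham complexes. Our purpose is to obtain all this when there is no parameter $q$ in the base.

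Related descriptions are due to Matthew Morrow and Takeshi Tsuji (\cite{MT}), to Andre Chatzistamatiou (\cite{Ch}) and, for $q=1$, to Arthur Ogus (\cite{Og}). The most general one is Tsuji's (\cite{Ts}, theorems 0.1 and 0.2). It allows any dimension, torsion coefficients and closed immersions that admit a bounded prismatic envelope. Kimihiko Li has treated higher levels (\cite{Li1}, \cite{Li2}). All these descriptions by connections need a base lying over the $q$-de Rham prism $(\mathbb Z_p[[q-1]],(p)_q)$, which excludes Breuil--Kisin prisms. Over a general prism $(R,d)$, Yichao Tian (\cite{Ti}) and Bhargav Bhatt and Jacob Lurie (\cite{BL}) describe the crystals that are killed by $d$. For $\varphi$-crystalline prisms, a description by $d$-connections up to a gerbe twist, due to Bhatt, Heuer, Petrov and Vologodsky, is reported in section 5 of \cite{Bh}.

We prove the square of equivalences (theorem \ref{square}) and its compatibility with cohomology (theorem \ref{coh}) over every oriented bounded prism. This is done at every level, for all complete crystals, on any closed formal subscheme of a smooth affine formal scheme with coordinates $x_1,\dots,x_n$. No envelope is assumed to exist. A twisted connection still consists of $n$ commuting operators, but the Leibniz rule now reads
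\[
\partial_i(fs)=\partial_i(f)s+f\partial_i(s)+\sum_{a,b\ge1}c_{ab}\,x_i^{a+b-1}\partial_i^a(f)\partial_i^b(s)
\]
for some constants $c_{ab}\in R$. One recovers $q$-calculus when $c_{11}=q-1$ and the other constants in the sum vanish.

One would prefer a rule of order one, $\nabla(fs)=\vartheta(f)s+\sigma(f)\nabla(s)$, as in \cite{GLQ}. We give two answers. If the underlying module has to be the usual realization of the crystal and the base is local and transversal, such a rule exists if and only if the base lies over the $q$-de Rham prism (theorem \ref{nogo}). Thus the hypothesis of \cite{GLQ} and \cite{Ts} is then necessary for their form of the statement. If we are allowed to deform the action of functions on the realization, a rule of order one exists over every base, in the smooth case and at level $-1$ (theorem \ref{diff}).

The article is organized as follows. Section \ref{s1} constructs envelopes and reduces crystals to stratifications; the comparison of sites follows \cite{Li1}. In section \ref{s2}, we build twisted divided powers from a homogeneous linear form on the envelope of the diagonal. The idea comes from Vladimir Drinfeld's formal group, which he used to compute the prismatic cohomology of $\mathbb G_m$ (\cite{Dr1}). Derivatives on the affine line attached to a formal group law were introduced by Arpon Raksit and studied by Sanath Devalapurkar and Max Misterka (\cite{DM}), who prove a Poincar\'e lemma and a Cartier isomorphism for them. Sections \ref{s3} and \ref{s4} contain the four equivalences and the cohomological results. The obstruction to a rule of order one is found in section \ref{s5}, and section \ref{s6} gets around it with a Fourier transform.

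\medskip
We fix a prime $p$ and an oriented bounded prism $(R,d)$ in the sense of \cite{BS}. Any bounded prism is orientable Zariski locally. We write $\fm:=(p,d)$, $R_0:=R/\fm$ and $(a)_q:=1+q+\dots+q^{a-1}$.

\textbf{Caveat:} All completions are classical $\fm$-adic completions. Formally flat (or \'etale) means flat (or \'etale) modulo every power of $\fm$, and \emph{torsion}, said of a crystal or a module, means killed by a power of $\fm$.

\section{Prismatic sites and envelopes}\label{s1}

We set up the sites of higher level and describe their crystals by stratifications.

An \emph{$N$-bounded prism} is a complete $d$-torsion free $\delta$-$R$-algebra $T$ such that the $p^\infty$-torsion of $T/d$ is killed by $p^N$. A \emph{prism} is an $N$-bounded prism for some $N$. The completion of a $\delta$-$R$-algebra with these two torsion properties is an $N$-bounded prism, and so is a complete formally flat $\delta$-algebra over an $N$-bounded prism (\cite{GLQ}, propositions A.15, A.17, A.22 and A.24). An element $y$ has \emph{rank one} if $\delta(y)=0$. We write $T[w]^\delta$ for the free $\delta$-$T$-algebra on $w$.

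\subsection*{Level changing}

Let $A$ be a complete formally \'etale algebra over $R[\underline x]=R[x_1,\dots,x_n]$, with the $\delta$-structure for which the $x_i$ have rank one. Fix $m\ge0$ and put $\ell:=p^m$. Let $A'$ be the completed base change of $A$ along $\phi^m:R\to R$, with coordinates $x_i':=1\otimes x_i$. The relative Frobenius $F:A'\to A$ sends $x_i'$ to $x_i^\ell$. By \'etaleness,
\begin{equation}\label{cart}
A=A'\otimes_{R[\underline x']}R[\underline x].
\end{equation}

Let $\fa\subset A$ be \emph{any} closed ideal containing $\phi^{-m}(dR)$, and $\fa'\subset A'$ the closed ideal generated by $d$ and $1\otimes\fa$. We set $\X:=\mathrm{Spf}(A/\fa)$ and $\X':=\mathrm{Spf}(A'/\fa')$. An object of Li's site $\Pri^{(m)}(\X/R)$ is a prism $T$ with a morphism of $R$-algebras $A/\fa\to T/\phi^{-m}(dT)$. Coverings are formally faithfully flat morphisms. For $m=0$, this is the prismatic site $\Pri(\X/R)$. We write morphisms in the direction of rings, but products refer to the site.

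A \emph{crystal} is a family of complete $T$-modules $E_T$ with compatible isomorphisms $T'\ho_TE_T\simeq E_{T'}$. Equivalently, it is a compatible system of torsion crystals $E/\fm^j$. By faithfully flat descent modulo $\fm^j$ and passage to the limit, the augmented \v Cech complex of $E$ is exact for any covering. Hence $E$ is a sheaf without higher cohomology on objects, and the cohomology of the site with values in $E$ is $\mathrm R\varprojlim_TE_T$.

Composition with $\phi^m:T/\phi^{-m}(dT)\hookrightarrow T/d$ defines the \emph{Cartier transform}
\[
C:\Pri^{(m)}(\X/R)\to\Pri(\X'/R).
\]
Since this map is injective, $C$ is fully faithful. Its image consists of those $T$ for which $A\to A'\to T/d$ takes values in the image of $\phi^m$. In particular, if $T$ is in the image and $T\to T'$ is a morphism, then $T'$ is in the image.

We use an index $N$ for the full subcategories of $N$-bounded prisms. They are stable under coverings and exhaust the sites. Crystals and their cohomology are therefore the limit, and the derived limit, over $N$ of their analogs on these subcategories.

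\subsection*{Envelopes}

\begin{lem}\label{env}
Among the $N$-bounded prisms $T$ with a $\delta$-morphism $A\to T$ such that $\phi^m(\fa)T\subset dT$, there is an initial one $B_N$.
\end{lem}

\begin{proof}
Let $C_0:=A$. To get $C_{j+1}$ from $C_j$, divide by the $\delta$-ideal generated by the $d$-torsion, and freely adjoin, as a $\delta$-ring, a solution of $dw=g$ for each of the following $g$: the elements of $\phi^m(\fa)$, and the elements $p^Nb$ with $b\in C_j$ and $p^{N+1}b\in dC_j$. If $T$ is as in the statement, a morphism of $\delta$-$A$-algebras $C_j\to T$ extends uniquely to $C_{j+1}$. The direct limit of the $C_j$ is $d$-torsion free and, modulo $d$, its $p^{N+1}$-torsion is killed by $p^N$. We take its completion.
\end{proof}

Thus $B_N$ is an object of $\Pri_N^{(m)}(\X/R)$, and we have an inverse system $B_\bullet$. The same construction for $(A',\fa')$, with $0$ in the place of $m$, gives $B'_\bullet$. By \eqref{cart} and the universal properties, $B_N=A\otimes_{A'}B'_N$.

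\begin{rmk}
If $\fa'$ has a bounded prismatic envelope, these systems are constant for $N\gg0$. In the smooth case $\fa'=dA'$, we have $B_N=A$ and $B'_N=A'$ for $N\gg0$.
\end{rmk}

If $T$ is a prism and $b\in T$, we set
\[
P_m(T,b):=\left(T[y][w]^\delta/(y^\ell-b-dw)_\delta\right)^\wedge,\qquad\delta(y)=0,
\]
where $(-)_\delta$ is the generated $\delta$-ideal. The ring $P_0(T,b)$ is formally faithfully flat over $T$ (\cite{GLQ}, proposition 3.3, after \cite{BS}, proposition 3.13). So is $P_m(T,b)$, which is free over $P_0(T,b)$ on $1,y,\dots,y^{\ell-1}$.

\begin{lem}\label{prod}
Let $T\in\Pri_N(\X'/R)$, and let $b_i\in T$ lift the image of $x_i'$ in $T/d$. The product $T\times C(B_N)$ in $\Pri_N(\X'/R)$ is $P_m(T,b_1)\ho_T\cdots\ho_TP_m(T,b_n)$. In particular, it covers $T$.
\end{lem}

\begin{proof}
This ring is an $N$-bounded prism. Let $T\to T'$ be a morphism of $N$-bounded prisms. A $\delta$-$T$-morphism from our ring to $T'$ is a family of rank one elements $y_i\in T'$ with $y_i^\ell\equiv b_i\bmod d$. Given such a family, $A'\to T'/d$ lifts uniquely to a map $A'\to T'$ sending $x_i'$ to $y_i^\ell$, and this is a $\delta$-morphism, both by \'etaleness (see \cite{GLQ}, lemma 3.4). By \eqref{cart}, the families $(y_i)$ thus correspond to the $\delta$-morphisms $A\to T'$ whose restriction to $A'$ lifts the structural map. By lemma \ref{env}, these are the morphisms $C(B_N)\to T'$.
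\end{proof}

Write $B:=B_N$ and let $B(a)$ be the product of $a+1$ copies of $B$. We view $B(1)$ as a $B$-algebra through the first factor. The second factor gives the \emph{Taylor map} $\theta:B\to B(1)$. We also have the augmentation $e:B(1)\to B$ and the comultiplication $\Delta:B(1)\to B(1)\ho_{\theta,B}B(1)$. A \emph{stratification} on a complete $B$-module $M$ is a $\theta$-semilinear map $\theta:M\to M\ho_BB(1)$ such that
\begin{equation}\label{strat}
(\Id\otimes e)\theta=\Id,\qquad(\theta\otimes\Id)\theta=(\Id\otimes\Delta)\theta.
\end{equation}

\begin{prop}\label{descent}
Evaluation at $B$ identifies the crystals on $\Pri_N^{(m)}(\X/R)$, and also the crystals on $\Pri_N(\X'/R)$, with stratified complete $B$-modules. In both cases, the \v Cech complex $E_{B(\bullet)}$ computes cohomology. Consequently, $C^{-1}$ is an equivalence on crystals and preserves cohomology.
\end{prop}

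\begin{proof}
By lemma \ref{prod} and the properties of the image of $C$, the object $B$ covers the final object of both topoi and has the same powers in both sites. Apply faithfully flat descent modulo $\fm^j$ and the vanishing of cohomology on objects. Then take the limit over $N$.
\end{proof}

\section{Twisted divided powers}\label{s2}

We now study the envelope of the diagonal of the affine line. The point is that it is graded.

Let $\Lambda:=R[x]^\wedge$ with $\delta(x)=0$, and $P:=P_m(\Lambda,x^\ell)$. We have $\delta$-morphisms $\theta$, $e$, $\Delta$ as above, the last two being $\Lambda$-linear:
\[
\theta(x)=y,\quad e(y)=x,\quad e(w)=0,\quad\Delta(y)=1\otimes y,\quad\Delta(w)=w\otimes1+1\otimes w.
\]
Before completion, $P$ is graded by $\deg x=\deg y=1$ and $\deg\delta^i(w)=\ell p^i$, and these maps preserve degrees. If $k=a+\ell\sum k_ip^i$ with $0\le a<\ell$ and $0\le k_i<p$, we put
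\[
\epsilon_k:=y^a\prod_i\delta^i(w)^{k_i}.
\]
This element is homogeneous of degree $k$. We denote by $R_0\langle w\rangle$ the usual divided power polynomial ring.

\begin{lem}\label{basis}
The $\epsilon_k$ form a topological basis of $P$ over $\Lambda$. Moreover,
\[
P/\fm\simeq R_0[x,y]/(y^\ell-x^\ell)\otimes_{R_0}R_0\langle w\rangle.
\]
Here $\epsilon_{a+\ell k}$, with $0\le a<\ell$, corresponds to $y^aw^{[k]}$ up to a factor in $\mathbb F_p^\times$, and $\Delta(w^{[k]})=\sum_jw^{[k-j]}\otimes w^{[j]}$.
\end{lem}

\begin{proof}
By formal flatness, it is enough to work modulo $\fm$. The general case follows from the case $m=0$ by adjoining $\ell$-th roots of $x$ and $y$, so let $m=0$.

Recall that the Witt vector functor $W$ is right adjoint to the forgetful functor on $\delta$-rings. A point of $P$ in an $R_0[x]$-algebra $S$ is therefore a vector $w\in W(S)$ such that $[x]+dw$ is a Teichm\"uller vector. The image of $d$ in $W(R_0)$ is $(0,\delta(d),\dots)=V(v)$ with $v$ invertible, so that
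\begin{equation}\label{dV}
dw=V(v\,\phi(w)).
\end{equation}
The condition thus reads $\phi(w)=0$. Since $\phi$ is induced by the Frobenius of $S$, we find that $P/\fm$ is the base change to $R_0[x]$ of
\[
\mathbb Z_{(p)}[w]^\delta/(p,\ \delta^i(w)^p:i\ge0).
\]
We identify this ring as in \cite{Dr2}, lemma 3.2.6. Give $\mathbb Z_{(p)}\langle w\rangle$ the Frobenius lift that kills all $w^{[k]}$ with $k>0$. The $\delta$-morphism $\mathbb Z_{(p)}[w]^\delta\to\mathbb Z_{(p)}\langle w\rangle$ respects the additive comultiplications. Since $\delta(z)=-z^p/p$ on the augmentation ideal of the target, it sends $\delta^i(w)$ to a unit multiple of $w^{[p^i]}$. Comparing bases, we see that our ring is $\mathbb F_p\langle w\rangle$.
\end{proof}

\begin{dfn}
A \emph{parameter of level $m-1$} is a $\Lambda$-linear form $\tau:P\to\Lambda$ of degree $-1$, that is,
\[
\tau(1)=0,\qquad\tau(\epsilon_k)=t_kx^{k-1}\quad(t_k\in R,\ k\ge1),
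\]
such that $t_1,\dots,t_\ell$ are invertible.
\end{dfn}

Parameters exist by lemma \ref{basis}. We fix one.

\begin{prop}\label{xi}
There exists a topological basis $(\xi^{[k]})_{k\ge0}$ of $P$ over $\Lambda$, with $\xi^{[0]}=1$ and $\xi^{[k]}$ homogeneous of degree $k$, such that $e$ and $\tau$ are the coefficients of $\xi^{[0]}$ and $\xi^{[1]}$, and
\[
\Delta(\xi^{[k]})=\sum_{a+b=k}\xi^{[a]}\otimes\xi^{[b]}.
\]
\end{prop}

\begin{proof}
The map $L:=(\Id\otimes\tau)\Delta$ is a $\Lambda$-linear endomorphism of $P$ of degree $-1$. Let $u_k\in R$ be the coefficient of $\epsilon_{k-1}$ in $L(\epsilon_k)$. Modulo $(\fm,x)$, we have $y^\ell=0$ and
\[
L(y^aw^{[k]})=\sum_jw^{[k-j]}\,\theta(\tau(y^aw^{[j]})).
\]
The last factor is zero when $a=j=0$, and is a multiple of $y^{a+\ell j-1}$ otherwise. Hence the sum is $t_ay^{a-1}w^{[k]}$ if $0<a<\ell$, and $t_\ell y^{\ell-1}w^{[k-1]}$ if $a=0<k$. This shows that all $u_k$ are invertible.

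It follows that $L$ maps the span of $\epsilon_0,\dots,\epsilon_k$ onto the span of $\epsilon_0,\dots,\epsilon_{k-1}$, with kernel $\Lambda$. For $k\ge1$, we define $\xi^{[k]}$ in the former by
\[
L(\xi^{[k]})=\xi^{[k-1]},\qquad e(\xi^{[k]})=0.
\]
These elements are homogeneous, and they form a basis because the transition matrix is triangular with invertible diagonal. The coefficient of $\xi^{[b]}$ is the form $eL^b$, and $eL=\tau$. Coassociativity gives $\Delta L=(\Id\otimes L)\Delta$, hence $(\Id\otimes eL^b)\Delta=L^b$. In other words, $\Delta(h)=\sum_bL^b(h)\otimes\xi^{[b]}$ for all $h\in P$.
\end{proof}

By homogeneity, we may define the \emph{twisted integers} $(a)_\tau\in R$ and the \emph{Leibniz constants} $c_{ab}\in R$, for $a+b\ge1$, by
\[
\tau(y^a)=(a)_\tau x^{a-1},\qquad\tau(\xi^{[a]}\xi^{[b]})=c_{ab}x^{a+b-1}.
\]
We have $c_{10}=c_{01}=1$ and $c_{a0}=c_{0a}=0$ for $a>1$.

\begin{xmps}
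\begin{enumerate}
\item Over any base, we may take $t_1=\dots=t_\ell=1$ and $t_k=0$ for $k>\ell$. For $m=0$, expanding $\delta(x+dw)=0$ gives $\tau(w^p)=dx^{p-1}/\delta(d)$. Thus $(a)_\tau=ad$ for $a<p$, and $(p)_\tau=d\phi(d)/\delta(d)$.
\item For $m=1$, take $t_k=k$ for $k<p$, $t_k=1$ for $p\le k<2p$ and $t_k=0$ otherwise. Modulo $\fm$, this is the derivation $e\circ(\partial/\partial y+x^{p-1}\partial/\partial w)$. Hence $(a)_\tau\equiv a$, and $c_{ab}\equiv0$ for $a+b>1$: we get a deformation of ordinary calculus.
\item Let $d=(p)_q$ with $q$ of rank one, and $m\in\{0,1\}$. Over $\mathbb Z_p[[q-1]]$, consider the $\Lambda$-linear $\delta$-morphism $g:P\to\Lambda$ given by $y\mapsto q^{p/\ell}x$ and $w\mapsto(q-1)x^\ell$. It is congruent to $e$ modulo $(q-1)x$, and $\tau:=(g-e)/((q-1)x)$ is a parameter, which we extend to $R$. Then $(a)_\tau=(pa/\ell)_q$. Since $g$ is multiplicative, $c_{11}=q-1$ and all other $c_{ab}$ with $a,b\ge1$ vanish.
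\end{enumerate}
\end{xmps}

\begin{rmk}
For $m=0$, the Hopf algebra $P/(x-1)$ is dual to the formal group of \cite{Dr1}. A parameter is a coordinate on this formal group, and $(a)_\tau$ is the coordinate of $a$ times Drinfeld's canonical section. We will not use this interpretation.
\end{rmk}

\section{Crystals and twisted connections}\label{s3}

We turn stratifications into connections and prove the main theorem. As before, $B=B_N$.

By lemma \ref{prod}, $B(1)$ is the completed base change to $B$ of the tensor product over $R$ of $n$ copies of $P$, compatibly with $e$ and $\Delta$. It has the topological basis $\xi^{[k]}:=\prod_i\xi_i^{[k_i]}$, for $k\in\mathbb N^n$. For a $\theta$-semilinear map written as $\theta(s)=\sum_k\theta_k(s)\otimes\xi^{[k]}$, proposition \ref{xi} shows that \eqref{strat} means $\theta_0=\Id$ and $\theta_k\theta_{k'}=\theta_{k+k'}$. A stratification therefore has the form
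\begin{equation}\label{taylor}
\theta(s)=\sum_{k\in\mathbb N^n}\partial^k(s)\otimes\xi^{[k]}
\end{equation}
with commuting $R$-linear operators $\partial_1,\dots,\partial_n$. They are \emph{topologically quasi-nilpotent}: $\partial_i^a(s)\to0$ for each $s$. This applies to $B$ itself and defines its \emph{twisted derivations} $\partial_i$. On monomials, $\partial_i$ replaces $x_i^a$ with $(a)_\tau x_i^{a-1}$ and leaves the other factors unchanged.

\begin{dfn}
A \emph{twisted connection of level $m-1$} on a complete $B$-module $M$ is a family of commuting topologically quasi-nilpotent $R$-linear endomorphisms $\partial_1,\dots,\partial_n$ such that
\begin{equation}\label{leib}
\forall f\in B,\ \forall s\in M,\quad\partial_i(fs)=\sum_{a+b\ge1}c_{ab}\,x_i^{a+b-1}\partial_i^a(f)\partial_i^b(s).
\end{equation}
\end{dfn}

Note that $\partial_i$ then commutes with $x_j$ for $j\ne i$.

\begin{prop}\label{conn}
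Formula \eqref{taylor} gives a bijection between stratifications and twisted connections on a complete $B$-module $M$.
\end{prop}

\begin{proof}
Given a stratification, we get \eqref{leib} by taking the coefficient of $\xi_i^{[1]}$ in $\theta(fs)=\theta(f)\theta(s)$.

Conversely, given a twisted connection, define $\theta$ by \eqref{taylor}. Only semilinearity has to be checked, and we may assume that $M$ is torsion, so that all sums are finite. Let $H:=M\otimes_BB(1)$, viewed as a $B$-module through the Taylor map. It has the stratification $\Id\otimes\Delta$, whose operators $L_i$ lower the $i$-th index of $\xi^{[k]}$ by one. By the first part, the $L_i$ satisfy \eqref{leib}. By construction, $L_i\theta=\theta\partial_i$.

Consider the defects $z(f,s):=\theta(fs)-\theta(f)\theta(s)\in H$. They are killed by $\Id\otimes e$. Applying \eqref{leib} in $M$ and in $H$, we obtain
\[
L_i\,z(f,s)=\sum_{a+b\ge1}z\left(c_{ab}x_i^{a+b-1}\partial_i^a(f),\ \partial_i^b(s)\right).
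\]
The additive group generated by the defects is thus stable under the $L_i$. Hence $(\Id\otimes e)L^kz(f,s)=0$ for all $k\in\mathbb N^n$. These are the coefficients of $z(f,s)$, which is therefore zero.
\end{proof}

We denote by $\MIC_\tau^{(m-1)}(B_\bullet/R)$ the category of systems of complete $B_N$-modules $M_N$ with a twisted connection, together with transition maps that commute with the $\partial_i$ and induce isomorphisms $B_N\ho_{B_{N+1}}M_{N+1}\simeq M_N$. When $B_\bullet$ is eventually constant, an object is a single module with a twisted connection.

\subsection*{Comparison}

Let $P'$ be the ring $P$ for $m=0$, with variables $x',y',w'$. The $\delta$-morphism $F:P'\to P$ given by $(x',y',w')\mapsto(x^\ell,y^\ell,w)$ sends $\epsilon'_k$ to $\epsilon_{\ell k}$. The elements $t'_k:=t_{\ell k}$ define a parameter $\tau'$ of level $-1$, and
\begin{equation}\label{tauF}
\tau\circ F=x^{\ell-1}F\circ\tau'.
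\end{equation}
We write $\partial_i'$ for the corresponding operators.

\begin{thm}\label{square}
Let $(R,d)$ be any oriented bounded prism, and let $n$, $m$ and $\fa$ be arbitrary. If $M'$ is a complete $B'_N$-module with a twisted connection of level $-1$, then $F^*M':=A\otimes_{A'}M'$ has a unique twisted connection of level $m-1$ such that
\begin{equation}\label{raise}
\partial_i(1\otimes s)=x_i^{\ell-1}\otimes\partial_i'(s).
\end{equation}
We obtain a commutative square of equivalences
\[
\xymatrix{
\{\text{crystals on }\Pri(\X'/R)\}\ar[r]^-{C^{-1}}_-\simeq\ar[d]_-\simeq&\{\text{crystals on }\Pri^{(m)}(\X/R)\}\ar[d]^-\simeq\\
\MIC_{\tau'}^{(-1)}(B'_\bullet/R)\ar[r]^-{F^*}_-\simeq&\MIC_\tau^{(m-1)}(B_\bullet/R)
}
\]
whose vertical arrows are given by evaluation. Locally finite free crystals correspond to finite projective modules. The tensor product of crystals corresponds to
\[
\partial_i(s\otimes s')=\sum_{a+b\ge1}c_{ab}\,x_i^{a+b-1}\partial_i^a(s)\otimes\partial_i^b(s').
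\]
\end{thm}

\begin{proof}
The top and vertical arrows are equivalences by propositions \ref{descent} and \ref{conn}, applied also to $A'$ with $m=0$. If $M'=E_{B'_N}$, then $E_{B_N}=A\otimes_{A'}M'$, with the stratification
\[
\theta(1\otimes s)=\sum_k(1\otimes\partial'^k(s))\otimes F(\xi'^{[k]}).
\]
Taking the coefficient of $\xi_i^{[1]}$ and using \eqref{tauF} gives \eqref{raise}. Uniqueness follows from \eqref{leib}. Hence the square commutes and $F^*$ is an equivalence. Finite projectivity descends along coverings (\cite{GLQ}, lemma 1.1 and proposition 1.2). The last formula is the coefficient of $\xi_i^{[1]}$ in $\theta(s)\otimes\theta(s')$.
\end{proof}

\begin{rmks}
\begin{enumerate}
\item Take $d=(p)_q$ and the parameters of example 3. For $n=m=1$ and $\fa'=dA'$, this is theorem 5.5 of \cite{GLQ}, since lemma 1.4 of loc.\ cit.\ identifies $q$-crystals with crystals on $\Pri^{(1)}$. When the bounded envelope exists, the left arrow gives theorem 0.1 of \cite{Ts}.
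\item In the smooth case, the two structures on $A'(1)$ agree modulo $d$, so that $\partial_i'(A')\subset dA'$. A twisted connection of level $-1$ on an $A'/d$-module is then a topologically quasi-nilpotent Higgs field. Thus $F^*$ reduces to a twisted Simpson correspondence over $R/d$.
\end{enumerate}
\end{rmks}

\section{Cohomology}\label{s4}

We show that the four equivalences respect cohomology.

The \emph{de Rham complex} $\DR(M)$ of a module with a twisted connection is the Koszul complex of $\partial_1,\dots,\partial_n$, placed in degrees $0$ to $n$. We write its differential as $s\,\mathrm dx_I\mapsto\sum_i\partial_i(s)\,\mathrm dx_i\wedge\mathrm dx_I$.

\begin{lem}[Poincar\'e lemma]\label{poinc}
If $H$ is a complete $B$-module and $H\ho_BB(1)$ has the stratification $\Id\otimes\Delta$, then $\DR(H\ho_BB(1))$ is a resolution of $H$.
\end{lem}

\begin{proof}
It is the completed tensor product over $R$ of $H$ and $n$ copies of the complex $\bigoplus_kR\xi^{[k]}\to\bigoplus_kR\xi^{[k]}$ given by $\xi^{[k]}\mapsto\xi^{[k-1]}$. The latter is homotopy equivalent to $R$.
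\end{proof}

\begin{thm}\label{coh}
If $E$ is a crystal on $\Pri^{(m)}(\X/R)$, there is a natural isomorphism
\[
\mathrm R\Gamma(\Pri^{(m)}(\X/R),E)\simeq\mathrm R\varprojlim_N\DR(E_{B_N}).
\]
If $M'$ is as in theorem \ref{square}, then
\[
\DR(M')\to\DR(F^*M'),\qquad s\,\mathrm dx'_I\mapsto\Big(\prod_{i\in I}x_i^{\ell-1}\otimes s\Big)\mathrm dx_I
\]
is a quasi-isomorphism. These maps induce the isomorphism on cohomology defined by $C$.
\end{thm}

\begin{proof}
Fix $N$. For any $N$-bounded object $T$, the module $E_{T\times B}$ has a stratification which is functorial in $T$. It is the map
\[
E_{T\times B}\to E_{T\times B\times B}=E_{T\times B}\ho_BB(1)
\]
that omits the middle factor. By descent along $B\times B\to B$, the complex $E_{B(\bullet)\times B}$ is a resolution of $E_B$ by stratified modules. Also, $E_{B(a)\times B}=E_{B(a)}\ho_BB(1)$, so that lemma \ref{poinc} applies to each term. We get quasi-isomorphisms
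\[
\DR(E_B)\longrightarrow\mathrm{Tot}\,\DR(E_{B(\bullet)\times B})\longleftarrow E_{B(\bullet)}
\]
which are compatible with the change of $N$. The first assertion follows from proposition \ref{descent}.

By \eqref{tauF}, the formula in the statement defines a morphism of complexes for any $F$-semilinear map that respects stratifications. Write $M'=E_{B'}$ with $B':=B'_N$ and $E$ a crystal on $\Pri_N(\X'/R)$. We obtain a morphism from the above diagram for $B'$ to the diagram for $B$. On the right, it is the natural map $E_{B'(\bullet)}\to E_{B(\bullet)}$. Both complexes compute the cohomology of $E$ on $\Pri_N(\X'/R)$, and the remaining assertions follow.
\end{proof}

\begin{xmp}
Let $\kappa$ be a perfect field of characteristic $p$, let $R=W(\kappa)[[z]]$ with $\phi(z)=z^p$, and let $d$ be an Eisenstein polynomial. The Breuil--Kisin cohomology of $\mathrm{Spf}(A/d)$ with coefficients in any crystal $E$ is computed by the complex $\DR(E_A)$ of level $-1$.
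\end{xmp}

\section{Leibniz rules of order one}\label{s5}

We determine when the higher terms in \eqref{leib} can be avoided. For the rest of the article, $m=0$ and $\X=\mathrm{Spf}(A/d)$, so that we may take $B=A$. We put $A_0:=A/\fm$.

\subsection*{The ring of operators}

The ring of prismatic differential operators is
\[
\D_A:=\mathrm{Hom}_A(A(1),A)=\prod_{k\in\mathbb N^n}A\partial^k.
\]
For $\nabla\in\D_A$ and $f\in A$, the product $\nabla f$ is the form $h\mapsto\nabla(h\theta(f))$. Since $\partial_i(A)\subset dA$, the ring $\D_A/\fm=A_0[[\underline\partial]]$ is commutative. Let $J$ be the kernel of $\D_A\to A_0$, and put $J_{j,k}:=\fm^j\D_A+\D_A(\underline\partial)^k$. We have $J^k\subset J_{1,k}$, hence $J^{jk}\subset J_{j,k}$ by induction on $j$. Also $J_{k,k}\subset J^k$, so that $\D_A=\varprojlim\D_A/J^k$.

By theorem \ref{square}, torsion crystals are the torsion $\D_A$-modules in which each element is killed by a power of $J$. Each element of such a module is the image of $1$ under a morphism from some $\D_A/J^k$. It follows that \emph{$\D_A$ is the ring of $R$-linear endomorphisms of the functor $E\mapsto E_A$ on torsion crystals}.

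\subsection*{The obstruction}

\begin{dfn}
A \emph{calculus of order one} on $A$ is a family of natural $R$-linear endomorphisms $\nabla_j$ of $E_A$, for torsion crystals $E$, with the following two properties. There are maps $\vartheta_j,\sigma_j:A\to A$, independent of $E$, such that
\[
\nabla_j(fs)=\vartheta_j(f)s+\sigma_j(f)\nabla_j(s),
\]
and the functor $E\mapsto(E_A,(\nabla_j))$ to $A$-modules with operators is fully faithful.
\end{dfn}

Recall that $(R,d)$ is \emph{transversal} if $R/d$ is $p$-torsion free.

\begin{thm}\label{nogo}
Assume that $R$ is local and transversal, that $n\ge1$, and that there is a morphism of $R$-algebras $\pi:A\to R$ with $\pi(x_1)$ invertible (for example, $\X$ is an affine space or a torus). Then the following are equivalent:
\begin{enumerate}
\item there exists a calculus of order one on $A$,
\item there exists $q\in R$ of rank one such that $dR=(p)_qR$.
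\end{enumerate}
\end{thm}

\begin{proof}
The second condition implies the first by theorem \ref{square} and example 3 of section \ref{s2}. Assume the first. Transversality implies that $R$ is $p$-torsion free and that $R/p$ is $d$-torsion free. Being derived complete, $R/p$ is then $d$-adically separated. Since $\phi^k(d)\equiv d^{p^k}\bmod p$, the element $\phi^k(d)$ is not a zero divisor and $R/\phi^k(d)$ is $p$-torsion free.

\emph{Step 1: a linear form.} The $\nabla_j$ belong to $\D_A$. Subtracting constant terms only changes the $\vartheta_j$, so we may assume $\nabla_j(1)=0$. Let $\kappa$ be the residue field of $R$, viewed as an $A$-algebra via $\pi$. On $\kappa^2$, we have the zero connection, and also a connection where $\partial_1$ is a nonzero nilpotent matrix and the other $\partial_i$ vanish. By full faithfulness, some $\nabla=\nabla_j$ distinguishes them. This means that $\pi(\nabla(w_1))$ is invertible.

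For $h$ homogeneous of degree $k$ in the first copy of $P$, put
\[
t(h):=\pi(x_1)^{1-k}\,\pi(\nabla(h))/\pi(\nabla(w_1)).
\]
This defines an $R$-linear form on the $\delta$-ring $P/(x-1)$, in which $y=1+dw$. We have $t(1)=0$ and $t(w)=1$. The Leibniz rule for $f=x_1$ gives $t(yh)=\rho\,t(h)+\beta e(h)$ for some $\rho,\beta\in R$. Taking $h=1$ and then $h=w$, we find $\beta=d$ and $\rho=1+d\alpha$, where $\alpha:=t(w^2)$. Therefore $t(wh)=\alpha t(h)+e(h)$, and
\[
t(y^k)=d\,(k)_\rho,\qquad t(w^k)=\alpha^{k-1}\qquad(k\ge1).
\]

\emph{Step 2: $\rho$ has rank one.} Applying $t$ to $y^{p^k}-1=\phi^k(d)\phi^k(w)$ and multiplying by $\alpha$ shows that $\rho^{p^k}\equiv1\bmod\phi^k(d)$ for all $k\ge0$. Write $\phi(\rho)=\rho^p(1+pb)$. It follows that
\[
(1+pb)^{p^k}\equiv1\mod\phi^{k+1}(d).
\]
The case $k=0$ gives $b\in\phi(d)R\subset\fm$. Hence $(1+pb)^{p^k}-1$ is $p^{k+1}b$ times a unit, and $b$ lies in $I:=\bigcap_{k\ge1}\phi^k(d)R$. As $R/p$ is separated, $I\subset pR$. As each $R/\phi^k(d)$ is $p$-torsion free, $I=pI$. Thus $I=0$ and $\phi(\rho)=\rho^p$.

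\emph{Step 3: a new orientation.} Put $a:=t(\delta(w))$ and $d':=\alpha^{p-1}+pa$. Applying $t$ to $y^p-1=\phi(d)(w^p+p\delta(w))$ gives
\[
d\,(p)_\rho=\phi(d)d'.
\]
Since $\phi(d)\equiv p\delta(d)\bmod d$, we can write $d'=du$, and then $(p)_\rho=\phi(d)u$. The element $(p)_\rho$ is distinguished by step 2, and $\delta(\phi(d)u)\equiv u^p\delta(\phi(d))\bmod\fm$. Hence $u$ is invertible. In particular, $\fn:=(p,\alpha)$ is an ideal of definition. Also, $\phi(d)\phi(\alpha)=\rho^p-1=\alpha\phi(d)d'$, so that
\[
\phi(\alpha)=\alpha d',\qquad\delta(\alpha)=\alpha a.
\]

\emph{Step 4: construction of $q$.} It is sufficient to find a unit $c$ with
\begin{equation}\label{fix}
d'\phi(c)=c\,(p)_{1+\alpha c}.
\end{equation}
Indeed, for $q:=1+\alpha c$, we then have $\phi(q)=1+\alpha c\,(p)_q=q^p$ and $(p)_qR=dR$. After expanding and dividing by $p$, equation \eqref{fix} becomes $c=\Psi(c)$, where
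\[
\Psi(c):=ac^p+d'\delta(c)-\sum_{k=2}^{p-1}\frac1p\binom pk\alpha^{k-1}c^k\ \equiv\ a\phi(c)\mod\alpha.
\]
By step 3, the unit $c_1:=u^{-1}$ satisfies $\rho=1+\phi(\alpha)c_1$ and $\phi(d')\phi(c_1)=c_1(p)_\rho$. This is \eqref{fix} with $(\alpha,a)$ replaced by $(\phi(\alpha),\phi(a))$. Hence $c_1\equiv\phi(a)\phi(c_1)$ modulo $\phi(\alpha)$, and thus modulo $\alpha$. It follows that $c_0:=ac_1$ is a unit and that $\Psi(c_0)\equiv c_0\bmod\alpha$.

Let $z\in\fn^j$. As $\delta(\fn^j)\subset\fn^{j-1}$ for $j\ge1$, we have $\delta(\alpha z)=\alpha(az^p+d'\delta(z))\in\alpha\fn^j$. Since $d'\in\fn$, the formula for $\Psi$ gives
\[
\Psi(c+\alpha z)-\Psi(c)\in\alpha\fn^{j+1}\qquad(c\in R).
\]
The iterates of $\Psi$ on $c_0$ therefore converge to a fixed point, which is a unit.
\end{proof}

\begin{xmp}
No Breuil--Kisin prism satisfies these conditions. Such a $q\in W(\kappa)[[z]]$ would have constant term $1$. Comparing the first nonconstant terms of $\phi(q)$ and $q^p$ gives $q=1$, whereas $dR\ne pR$.
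\end{xmp}

\section{Fourier transform and difference modules}\label{s6}

Theorem \ref{nogo} concerns the $A$-module $E_A$. We now show that the obstruction disappears if we only keep the underlying $R$-module. The prism $(R,d)$ is arbitrary again.

Let $\sigma$ be an automorphism of the $R$-algebra $\Lambda=R[x]^\wedge$ which is the identity modulo $d$. Letting it act on $x_i$ and fix the other coordinates gives, by \'etaleness, commuting automorphisms $\sigma_i$ of $A$ that are the identity modulo $d$. A \emph{$\sigma$-module} over $A$ is a complete $A$-module with commuting $\sigma_i$-semilinear endomorphisms $\sigma_i$ such that the $\nabla_i:=\sigma_i-1$ are topologically quasi-nilpotent. They satisfy the rule of order one
\[
\nabla_i(fs)=\nabla_i(f)s+\sigma_i(f)\nabla_i(s).
\]
On a torsion module, this is the same thing as a semilinear action of $\mathbb Z_p^n$ with open stabilizers.

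\begin{thm}\label{diff}
For any oriented bounded prism $(R,d)$, there exists such a $\sigma$ with the following property. For every $A$ with coordinates $x_1,\dots,x_n$, crystals on $\Pri(\mathrm{Spf}(A/d)/R)$ are equivalent to $\sigma$-modules over $A$. The $\sigma$-module $M$ attached to $E$ has $E_A$ as underlying $R$-module. The structural sheaf corresponds to $A$, locally finite free crystals correspond to finite projective modules, and
\[
\mathrm R\Gamma(\Pri(\mathrm{Spf}(A/d)/R),E)\simeq\mathrm{Kos}(M;\sigma_1-1,\dots,\sigma_n-1).
\]
\end{thm}

\subsection*{The affine line}

We use the presentation of the prismatization of the line by Witt vectors (\cite{Dr2}, \cite{BL}) and a tautological form of the Fourier transform for two-term complexes of groups, in the spirit of G\'erard Laumon (\cite{La}). We dualize with one group law and come back with another one.

\begin{prop}\label{fourier}
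There exist a $\sigma$ as above and an $R$-linear equivalence $\Phi$ from torsion crystals on the affine line to torsion $\sigma$-modules over $\Lambda$, which sends the system $(\cO/\fm^j)_j$ to the system $(\Lambda/\fm^j)_j$.
\end{prop}

\begin{proof}
We work over $S:=R/\fm^j$ and view $d$ in $W(S)$. All constructions will be compatible with the change of $j$.

\emph{Step 1: Witt vectors.} The prism $R[x]^{\delta,\wedge}$ has a morphism to every object of the site of the line. Its square is $R[x,w]^{\delta,\wedge}$, the two structures being $x$ and $x+dw$. Crystals killed by $\fm^j$ are thus the quasi-coherent modules on the $S$-scheme $W$ that are equivariant for the action $x\mapsto x+dw$ of $W$.

\emph{Step 2: duality.} Grade $\cO(W)=S[X_0,X_1,\dots]$ by giving degree $p^i$ to the Witt coordinate $X_i$. Let $Z_k\subset W$ be the finite subscheme defined by the homogeneous elements of degree at least $k$. We have $Z_k+Z_k\subset Z_{2k}$ and $W\cdot Z_k\subset Z_k$. The union $\widehat W$ of the $Z_k$ is an ideal of $W$ whose points are nilpotent. For $c\in W(S)$, let $\widehat W_c$ be $\widehat W$ with the group law $a+b+cab$. Let $K_c$ be its Cartier dual, so that $\cO(K_c)=\varinjlim\cO(Z_k)^\vee$.

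By a theorem of Cartier (\cite{Ca}), the pairing $(w,a)\mapsto\lambda(wa)$ identifies $K_0$ with $W$. Here $\lambda:\widehat W\to\mathbb G_m$ is the product of the Artin--Hasse exponentials of the components. Multiplication by a Witt vector is its own transpose. Applied to Teichm\"uller vectors, this shows that the duality respects degrees.

The law of $\widehat W_c$ differs from the additive law by terms of higher degree. Hence $\cO(K_c)$ is the coalgebra $\cO(W)$ with a new commutative product, which differs from the old one by terms of lower degree. In other words, it is a filtered ring with graded ring $\cO(W)$. In particular, it is again a polynomial ring on the $X_i$.

For $\varepsilon\in\{0,1\}$, multiplication by $d$ is a homomorphism $\widehat W_{\varepsilon d}\to\widehat W_\varepsilon$. Denote its transpose by $d^\vee:K_\varepsilon\to K_{\varepsilon d}$. Let $\mathcal E_\varepsilon$ be the category of $\widehat W_{\varepsilon d}$-equivariant discrete modules on $\widehat W_\varepsilon$, where discrete means that each element is supported on some $Z_k$. On an $S$-module $M$, a discrete $\cO(\widehat W_\varepsilon)$-module structure is a representation of $K_\varepsilon$. A representation of $\widehat W_{\varepsilon d}$ is an $\cO(K_{\varepsilon d})$-module structure. On either side, equivariance is the relation
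\[
\chi\circ b=\chi(db)\,b\circ\chi
\]
for all points $\chi$ of $K_\varepsilon$ and $b$ of $\widehat W_{\varepsilon d}$. Thus $\mathcal E_\varepsilon$ is also the category of $K_\varepsilon$-equivariant quasi-coherent modules on $K_{\varepsilon d}$. By step 1, $\mathcal E_0$ is our category of crystals.

\emph{Step 3: change of group law.} The action of $b\in\widehat W_{\varepsilon d}$ on $\widehat W_\varepsilon$ is $a\mapsto a+db(1+\varepsilon a)$. The map
\[
(a,b)\mapsto(a,b(1+a))
\]
is an isomorphism from the action groupoid for $\varepsilon=1$ to the action groupoid for $\varepsilon=0$. Indeed, it preserves source and target, and it preserves composition because
\[
b(1+a)+b'(1+a)(1+db)=(b+b'+dbb')(1+a).
\]
It also induces an automorphism of each $\widehat W\times Z_k$. An equivariant structure is a compatible family of isomorphisms between the two pullbacks of $M$ to the $\widehat W\times Z_k$, subject to the cocycle condition. Hence $\mathcal E_0\simeq\mathcal E_1$.

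The object $\cO(K_{\varepsilon d})$ is the module of distributions on the arrows with source $0$. Functions act through the target map, and the groupoid acts by composition. This description shows that $\cO(K_0)$ corresponds to $\cO(K_d)$.

\emph{Step 4: a slice.} Let $Y\subset K_d$ be the line defined by $X_i=0$ for $i\ge1$, with coordinate $x:=X_0$. Consider the action map $\mu:Y\times K_1\to K_d$. It is filtered on rings, and the associated graded map is
\[
\mathbb A^1\times W\to W,\qquad(x,w)\mapsto[x]+dw.
\]
By \eqref{dV}, modulo $\fm$ this is $\Id\times\phi$ followed by an isomorphism. The ring of its source is then free over the ring of its target, with a nonempty homogeneous basis. A lift of this basis is a basis for $\mu$ modulo $\fm$, and also over $S$, since both rings are free over $S$. Thus $\mu$ is faithfully flat. By descent, $\mathcal E_1$ is the category of equivariant modules for the groupoid $\mu^{-1}(Y)\rightrightarrows Y$, whose target map is flat.

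The function $X_0$ is primitive, and $X_0\circ d^\vee=dX_0$. Source and target therefore agree modulo $d$, and there $\mu^{-1}(Y)=Y\times\ker d^\vee$. Modulo $\fm$, a character of $\widehat W_1$ is trivial on $d\widehat W$ if and only if it is trivial on $V\widehat W$. This follows from \eqref{dV}, because $\phi$ is injective on functions on $\widehat W$. Hence $\ker d^\vee$ reduces to the Cartier dual of $\widehat W_1/V\widehat W=\widehat{\mathbb G}_m$. This is the profinite group scheme $\mathbb Z_p$.

Idempotents lift uniquely along $S\to R_0$, so we get a morphism of groupoids $\mu^{-1}(Y)\to\mathbb Z_p$. Together with the target map, it gives a morphism $\mu^{-1}(Y)\to Y\times\mathbb Z_p$ of flat $S$-schemes. It is an isomorphism modulo $\fm$, and thus an isomorphism. Our groupoid therefore comes from an action of $\mathbb Z_p$ on $Y$, which is trivial modulo $d$. We let $\sigma$ be the limit over $j$ of the action of $1\in\mathbb Z_p$.
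\end{proof}

\subsection*{Comparison of operators}

Let $\D_A^\sigma:=\prod_kA\nabla^k$ be the completion of the skew polynomial ring $A[\sigma_1,\dots,\sigma_n]$ along the ideal $(\fm,\nabla_1,\dots,\nabla_n)$. We have $\D_A^\sigma/\fm=A_0[[\underline\nabla]]$. As in section \ref{s5}, this is the ring of endomorphisms of the forgetful functor on torsion $\sigma$-modules. These are the torsion $\D_A^\sigma$-modules in which each element is killed by a power of $(\fm,\underline\nabla)$.

\begin{lem}\label{iota}
After conjugating $\sigma$ by an automorphism of $\Lambda$, there is an isomorphism of $R$-algebras $\iota:\D_\Lambda^\sigma\simeq\D_\Lambda$ such that $\iota(x)\equiv x\bmod J$ and $\iota(\nabla)=U\partial$ with $U$ invertible.
\end{lem}

\begin{proof}
Write $\D:=\D_\Lambda$. The kernel of $\D/J^k\to\Lambda/\fm^k$ is the image of $\D\partial$, so these kernels form a surjective system. Since $\Phi$ is exact, there is a $\nu\in\varprojlim\Phi(\D/J^k)$ that lifts $1\in\Lambda=\varprojlim\Phi(\Lambda/\fm^k)$. An element $s$ of a torsion crystal $M$ defines a morphism $\D/J^k\to M$ for $k\gg0$. Let $\nu_M(s)\in\Phi(M)$ be the corresponding image of $\nu$. This is a natural $R$-linear map $\nu_M:M\to\Phi(M)$.

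We show that it is bijective. For $M=R_0[x]$, evaluation at $1$ identifies $\nu_M$ with the bijection $\mathrm{End}(M)\to\mathrm{End}(\Phi(M))$. On objects killed by a fixed power of $\fm$, both functors are exact and commute with direct limits and direct sums. Presentations give the claim when $JM=0$, extensions give it when $J^kM=0$, and increasing unions give it in general.

The two forgetful functors are thus isomorphic, whence an isomorphism $\iota$ of their endomorphism rings. It matches the annihilators of $1\in\Lambda$, that is, $\D\iota(\nabla)=\D\partial$. Write $\iota(\nabla)=U\partial$ and $\partial=U'\iota(\nabla)$. Right multiplication by $\partial$ is injective, so $U'U=1$. As $\D$ is complete and $\D/\fm$ is commutative, $U$ is invertible. Finally, $\iota$ induces an automorphism of $R_0[x]$ modulo $J$. We lift it to $\Lambda$ and change the coordinate accordingly.
\end{proof}

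\begin{proof}[Proof of theorem \ref{diff}]
The assignments $(x,\partial)\mapsto(x_i,\partial_i)$ define $n$ ring morphisms $\D_\Lambda\to\D_A$ with commuting images. Let $Y_i,\Sigma_i,U_i$ be the images of $\iota(x),\iota(\sigma),U$.

We first extend $x_i\mapsto Y_i$ to a morphism $\iota:A\to\D_A$ that induces the projection onto $\D_A/J=A_0$. Modulo $\fm$, the target is commutative and we use \'etaleness. The kernel of $\D_A/\fm^{j+1}\to\D_A/\fm^j$ is central of square zero. To lift through it, we argue as in \cite{Ka}. Pull back this extension to $A/\fm^{j+1}$. The commutator then induces an $R$-linear biderivation on $A$ with values in the kernel. It vanishes on all pairs $(x_i,x_{i'})$ because the $Y_i$ commute, and it is therefore zero. So the extension is commutative, and \'etaleness gives a unique lift.

Uniqueness shows that $\Sigma_i\iota(f)\Sigma_i^{-1}=\iota(\sigma_i(f))$, since this holds on the coordinates and modulo $\fm$. By continuity, we obtain a ring morphism
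\[
\iota:\D_A^\sigma\to\D_A,\qquad\sum_kf_k\nabla^k\mapsto\sum_k\iota(f_k)\prod_i(U_i\partial_i)^{k_i}.
\]
On the graded pieces of the $\fm$-adic filtrations, it induces maps
\[
(\fm^jA/\fm^{j+1}A)[[\underline\nabla]]\to(\fm^jA/\fm^{j+1}A)[[\underline\partial]]
\]
that are triangular for the total degree, with invertible diagonal. Hence $\iota$ is an isomorphism, and it sends $(\fm,\underline\nabla)$ onto $J$. This gives the equivalence on torsion objects, and in general by passage to the limit. The structural sheaf $\D_A/\sum\D_A\partial_i$ corresponds to $\D_A^\sigma/\sum\D_A^\sigma\nabla_i=A$. Multiplication by $\prod_{i\in I}U_i$ on the component $\mathrm dx_I$ identifies $\DR(E_A)$ with the Koszul complex of the $\nabla_i$, and we apply theorem \ref{coh}.

It remains to see that, if $M$ is finite projective for one of its two $A$-module structures, then it is so for the other. The module $M/\fm$ is killed by some $J^k$, and the commutative ring $\D_A/(\fm,J^k)$ is finite free over $A_0$ for both structures. Hence $M/\fm$ is finitely presented for the second one. It is flat over $R_0$. Its fibers over $\mathrm{Spec}(R_0)$ are maximal Cohen--Macaulay, a property which is insensitive to these finite maps. Since $A_0$ is smooth over $R_0$, the Auslander--Buchsbaum formula and the fiberwise criterion of flatness show that $M/\fm$ is projective. Finally, $M$ is complete and formally flat over $R$, so it is finite projective over $A$.
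\end{proof}

\begin{rmk}
For $R=\mathbb Z_p$ and $d=p$, take the parameter with $\partial x-x\partial=p$. Then $\Sigma:=1+\partial$ and $Y:=x(1+\partial)$ satisfy $\Sigma Y\Sigma^{-1}=Y+p$. Thus one may take $\sigma(x)=x+p$, and $\iota$ is the composite of a Fourier and a Mellin transform. In contrast with theorem \ref{square}, theorem \ref{diff} asserts no compatibility with tensor products or with the change of level.
\end{rmk}

\end{document}
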